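\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{chunk}[theorem]{}

\newcommand{\del}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\shift}{{\scriptstyle\mathsf{\Sigma}}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\wt}{\widetilde}

\title[Comparing dg resolutions over the residue field]{Comparing minimal models and acyclic closures over the residue field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

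\begin{abstract}
DeBellevue and Pollitz described the minimal model of a closed surjection of local rings, in residual characteristic $p>0$, in terms of its acyclic closure. We give a short proof that takes place over the residue field and rests on the exactness of one Koszul complex. The same lemma yields their explicit form of the model. To cover weakly-closed maps as well, we show that they are characterized by a stronger condition on the differential.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\vp\colon R\to S$ be a surjection of commutative noetherian local rings, let $\m$ be the maximal ideal of $R$, and set $k=R/\m$. There are two standard ways of resolving $S$ over $R$ by a differential graded (dg) algebra. Both adjoin as few variables as possible to kill cycles, and both use exterior variables in odd degrees. In even degrees, Tate's \emph{acyclic closure} $R\langle Y\rangle$ uses divided power variables \cite{Tate}, while Avramov's \emph{minimal model} $R[X]$ uses polynomial variables \cite{Av84}.

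The distinction matters only when $k$ has positive characteristic. DeBellevue and Pollitz \cite{DP} determined its effect for \emph{closed} maps, that is, when $\del(R\langle Y\rangle)\subseteq\m R\langle Y\rangle$. These include the map $R\to k$ \cite{Gu68,Sch} and all quasi-complete intersection maps \cite{AHS}. The purpose of this article is to give a simpler proof of their main theorem.

\begin{introthm}[DeBellevue--Pollitz]\label{thmA}
Assume that $k$ has characteristic $p>0$ and that $\vp$ is closed. Then $R\langle Y\rangle$ is a quotient of the dg algebra $R[X]$, and the quotient map induces an exact sequence of graded $k$-spaces
\[
0\to\bigoplus_{i\geqslant1}\bigl(kY_\even^{(p^i)}\oplus\shift kY_\even^{(p^i)}\bigr)\to kX\to kY\to0\,.
\]
Here $Y_\even^{(p^i)}=\{y^{(p^i)}:y\in Y_\even\}$, and $\shift$ raises degrees by one.
\end{introthm}

The proof in \cite{DP}, which is the only one we know of, builds $R[X]$ and the quotient map by a double induction. It tracks products of multinomial coefficients and establishes a quasi-isomorphism for each variable adjoined. Our proof constructs nothing over $R$. We take any dg algebra map $R[X]\to R\langle Y\rangle$ and reduce it modulo $\m$. The result is a quasi-isomorphism to a complex with zero differential, so it is surjective. Moreover, $k\langle Y\rangle$ is a free algebra modulo the $p$th powers of its even generators, so its minimal model $k[X]$ must be the Koszul complex on those powers. The exact sequence lists the variables of this Koszul complex.

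The Koszul complex argument, Lemma~\ref{l:koszul}, does not depend on the differential of $k\langle Y\rangle$. For this reason it also leads to the refined statement \cite[Theorem~3.6 and Corollary~3.3]{DP}. That statement concerns \emph{weakly-closed} maps, for which the differential of $R\langle Y\rangle$ is only required to be decomposable. Let $d_i$ be the largest divisor of $(p^i)!$ that is prime to $p$.

\begin{introthm}[DeBellevue--Pollitz]\label{thmB}
Assume that $k$ has characteristic $p>0$ and that $\vp$ is weakly-closed. Then $\vp$ has a minimal model $R[X]$ whose variables are
\begin{enumerate}
\item $x_0(y)$, of degree $|y|$, for $y\in Y$;
\item $x_i(y)$ and $x_i'(y)$, of degrees $p^i|y|$ and $p^i|y|+1$, for $y\in Y_\even$ and $i\geqslant1$.
\end{enumerate}
The assignments $x_i(y)\mapsto d_iy^{(p^i)}$ and $x_i'(y)\mapsto0$ define a surjective quasi-isomorphism $\gamma\colon R[X]\to R\langle Y\rangle$, and
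\begin{equation}\label{e:diff}
\del x_i(y)=\tilde z\prod_{j<i}x_j(y)^{p-1}\,,\qquad
\del x_i'(y)=x_{i-1}(y)^p-p\,x_i(y)\,,
\end{equation}
where $\tilde z$ is a cycle with $\gamma(\tilde z)=\del y$. In particular, the conclusion of Theorem~\ref{thmA} holds for $\vp$.
\end{introthm}

We deduce the minimality of this model from the inclusion \eqref{e:odd} below, which is trivial for closed maps. For weakly-closed maps it is supplied by the next result, which appears to be new.

\begin{introthm}\label{thmC}
When $k$ has characteristic $p>0$, the map $\vp$ is weakly-closed if and only if
\begin{equation}\label{e:odd}
\del(R\langle Y\rangle)\subseteq\m R\langle Y\rangle+(Y_\odd)\,.
\end{equation}
\end{introthm}

Theorem~\ref{thmC} is needed only when $p$ is odd and $\vp$ is not closed. It has no counterpart in \cite{DP}, where minimality is inferred directly from the decomposability of the differential of $R\langle Y\rangle$. Remark~\ref{r:gap} shows that this inference requires a further argument. Remark~\ref{r:example} gives a weakly-closed map that is not closed; the existence of such a map was left open in \cite[Remark~5.7]{DP}.

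The variables and formulas in Theorem~\ref{thmB} are due to DeBellevue and Pollitz. The structure of divided power algebras modulo $p$ goes back to Cartan \cite{Cartan}, and the uniqueness of minimal models is standard. The proof of Theorem~\ref{thmC} adapts two arguments of Gulliksen \cite{Gu68,Gu71}, as indicated in Section~\ref{s:weak}.

\section{Semifree extensions}\label{s:dg}

This section fixes notation and recalls general facts, for which \cite{Av10} is a reference. Dg algebras are nonnegatively graded and strictly graded-commutative, and $A_+$ is the ideal of elements of positive degree in $A$. Sets of variables lie in positive degrees and are finite in each degree. A bar over a map denotes its reduction modulo $\m$.

\begin{chunk}
We write $R[X]$ for a dg algebra that is exterior on $X_\odd$ and polynomial on $X_\even$. We write $R\langle Y\rangle$ when the even variables are instead divided power variables, so that
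\[
y^{(m)}y^{(n)}=\binom{m+n}{n}y^{(m+n)}\quad\text{and}\quad\del y^{(n)}=\del(y)\,y^{(n-1)}\,.
\]
Both algebras have an $R$-basis of monomials, formed with divided powers in the second case. A monomial \emph{occurs} in an element if its coefficient there is a unit. In particular, to say that a variable occurs refers to a linear term. The differential of such an algebra $A$ is \emph{decomposable} if $\del A\subseteq\m A+A_+^2$.
\end{chunk}

\begin{chunk}\label{c:defs}
A resolution $R[X]\xrightarrow{\simeq}S$ is a \emph{minimal model} of $\vp$, and a resolution $R\langle Y\rangle\xrightarrow{\simeq}S$ is an \emph{acyclic closure} of $\vp$, if no variable occurs in a boundary. Both exist and are unique up to isomorphism; see \cite[Section~7.2]{Av10} and \cite[Theorem~1.9.5]{GL}. An algebra map $R[X]\to R\langle Y\rangle$ induces a map from $kX=k[X]_+/k[X]_+^2$ to $kY$ by taking linear terms.

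The map $\vp$ is \emph{closed} if $k\langle Y\rangle=k\otimes_RR\langle Y\rangle$ has zero differential. It is \emph{weakly-closed} if $R\langle Y\rangle$ has decomposable differential; cf.\ \cite[Definition~1.10 and Remark~2.7]{DP}.
\end{chunk}

\begin{chunk}\label{c:nak}
Let $f$ be a morphism of nonnegatively graded complexes of finite free $R$-modules. Then $f$ is surjective if and only if $\bar f$ is, and $f$ is a quasi-isomorphism if and only if $\bar f$ is. This is Nakayama's lemma for the cokernel and for the mapping cone.
\end{chunk}

\begin{chunk}\label{c:base}
Let $P\to P'$ be a quasi-isomorphism of dg algebras, and let $M$ be a nonnegatively graded dg $P$-module that is free as a graded module. Then $M\to P'\otimes_PM$ is a quasi-isomorphism. Indeed, filtering $M$ by the degrees of its basis elements gives subquotients that are direct sums of shifts of $P$.
\end{chunk}

\begin{chunk}\label{c:lift}
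A surjective quasi-isomorphism $B\to A$ of dg $R$-algebras is surjective on cycles, and every dg $R$-algebra map $R[X]\to A$ lifts to $B$; see \cite[Proposition~2.1.9]{Av10}. We also use this with $k$ in place of $R$.
\end{chunk}

\begin{chunk}\label{c:rigid}
If $k[V]$ and $k[X]$ have decomposable differentials, then any quasi-isomorphism of dg $k$-algebras $f\colon k[V]\to k[X]$ is an isomorphism. See \cite[Section~7.2]{Av10}, or \cite{BL} for more general uniqueness results.

We recall the proof. Suppose $f$ maps $k[V_{<n}]$ isomorphically onto $k[X_{<n}]$. Decomposability gives $\mathrm H_n(k[X]/k[X_{<n}])=kX_n$, and likewise for $V$. By the five lemma $f$ induces an isomorphism $kV_n\to kX_n$, so it maps $k[V_{\leqslant n}]$ isomorphically onto $k[X_{\leqslant n}]$.
\end{chunk}

\section{Divided powers and a Koszul complex}\label{s:koszul}

From now on $k$ has characteristic $p>0$. In this section $R\langle Y\rangle$ need not be a resolution. Let $\nu(n)$ be the exponent of $p$ in $n!$, so that $d_i=(p^i)!/p^{\nu(p^i)}$.

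\begin{lemma}\label{l:powers}
For $y\in Y_\even$, the elements $u_i=d_iy^{(p^i)}$ satisfy
\begin{enumerate}
\item $\prod_iu_i^{n_i}=\bigl(n!/p^{\nu(n)}\bigr)\,y^{(n)}$ whenever $n=\sum_in_ip^i$ with $0\leqslant n_i<p$;
\item $u_{i-1}^p=p\,u_i$ for $i\geqslant1$;
\item $\del u_i=\del(y)\prod_{j<i}u_j^{p-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to check (1) and (2) in $\mathbb Z\langle y\rangle\subseteq\mathbb Q[y]$, where $y^{(n)}=y^n/n!$ and $u_i=y^{p^i}/p^{\nu(p^i)}$. There they say that $\nu(n)=\sum_in_i\nu(p^i)$ and $\nu(p^i)=p\,\nu(p^{i-1})+1$. Both follow from Legendre's formula $\nu(n)=\sum_{j\geqslant1}\lfloor n/p^j\rfloor$. For (3), apply (1) with $n=p^i-1$, noting that $(p^i-1)!$ and $(p^i)!$ differ by a power of $p$.
\end{proof}

Over $\mathbb Z$, identity (2) and the value $d_0=1$ determine the $d_i$. They are therefore the integers so denoted in \cite[Construction~3.4]{DP}.

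\begin{notation}\label{n:gamma}
Let $\wt Y$ be the graded set of symbols $x_i(y)$ and $x_i'(y)$ listed in Theorem~\ref{thmB}. Define a map of graded $R$-algebras
\[
\gamma\colon R[\wt Y]\to R\langle Y\rangle\,,\qquad x_i(y)\mapsto d_iy^{(p^i)}\,,\quad x_i'(y)\mapsto0\,.
\]
Call a monomial in $\wt Y$ \emph{reduced} if it has no factor $x_i'(y)$ and all its exponents are less than $p$. By Lemma~\ref{l:powers}(1), $\bar\gamma$ matches the reduced monomials bijectively, up to nonzero scalars, with the monomials of $k\langle Y\rangle$. By Lemma~\ref{l:powers}(2), it sends all other monomials to zero.
\end{notation}

\begin{lemma}\label{l:koszul}
Give $k[\wt Y]$ any dg algebra structure such that $\bar\gamma$ is a chain map and $\del x_i'(y)=x_{i-1}(y)^p$ for all $y\in Y_\even$ and $i\geqslant1$. Then $\bar\gamma\colon k[\wt Y]\to k\langle Y\rangle$ is a surjective quasi-isomorphism.
\end{lemma}

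\begin{proof}
Let $P$ be the dg subalgebra generated by all the elements $x_{i-1}(y)^p$ and $x_i'(y)$. It is the Koszul complex on the variables of a polynomial ring over $k$, so $P\to k$ is a quasi-isomorphism. The reduced monomials form a basis of $k[\wt Y]$ over $P$. Hence $\bar\gamma$ identifies with $k[\wt Y]\to k\otimes_Pk[\wt Y]$, by \ref{n:gamma}, and \ref{c:base} applies.
\end{proof}

\section{The comparison}\label{s:comparison}

From here on $R\langle Y\rangle$ is an acyclic closure of $\vp$.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $R[X]$ be a minimal model of $\vp$. By \ref{c:lift} there is a map of dg $R$-algebras $g\colon R[X]\to R\langle Y\rangle$ over $S$. It is a quasi-isomorphism, and hence so is $\bar g$. Since $k\langle Y\rangle$ has zero differential, $\bar g$ is surjective. Thus $g$ is surjective, by \ref{c:nak}.

Give $k[\wt Y]$ the decomposable differential
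\[
\del x_i(y)=0\,,\qquad\del x_i'(y)=x_{i-1}(y)^p\,.
\]
Then $\bar\gamma\del=0=\del\bar\gamma$, so $\bar\gamma$ is a quasi-isomorphism by Lemma~\ref{l:koszul}. By \ref{c:lift} there is a dg algebra map $f\colon k[\wt Y]\to k[X]$ with $\bar gf=\bar\gamma$. It is a quasi-isomorphism, hence an isomorphism by \ref{c:rigid}.

Therefore $f$ identifies the map $kX\to kY$ induced by $g$ with the map $k\wt Y\to kY$ induced by $\gamma$. The latter sends $x_0(y)$ to $y$ and kills the other variables. For each $i\geqslant1$, the $x_i(y)$ span a copy of $kY_\even^{(p^i)}$ and the $x_i'(y)$ span a copy of $\shift kY_\even^{(p^i)}$.
\end{proof}

We turn to the explicit model. Its construction needs no hypothesis on $\vp$.

\begin{construction}\label{const}
We define a differential on $R[\wt Y]$ that satisfies \eqref{e:diff} and makes $\gamma$ a chain map. List $Y$ in order of nondecreasing degree. Fix $y\in Y$, let $W$ be the set of its predecessors, and suppose that such a differential has been defined on $R[\wt W]$. By Lemma~\ref{l:koszul} and \ref{c:nak}, the map $\gamma\colon R[\wt W]\to R\langle W\rangle$ is a surjective quasi-isomorphism. So $\del y$ lifts to a cycle $\tilde z$ of $R[\wt W]$.

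Choose any such lift, and define $\del$ on the variables attached to $y$ by \eqref{e:diff}. For odd $y$ the only formula is $\del x_0(y)=\tilde z$. For even $y$ we have $\del^2x_i(y)=0$ because $\tilde z^2=0$, and $\del^2x_i'(y)=0$ because $\del x_i(y)=x_{i-1}(y)^{p-1}\del x_{i-1}(y)$. Parts (2) and (3) of Lemma~\ref{l:powers} show that $\gamma$ remains a chain map.

This defines $\del$ on all of $R[\wt Y]$. By Lemma~\ref{l:koszul} and \ref{c:nak} again, $\gamma\colon R[\wt Y]\to R\langle Y\rangle$ is a surjective quasi-isomorphism.
\end{construction}

\begin{lemma}\label{l:minimal}
If \eqref{e:odd} holds, then $R[\wt Y]$ is a minimal model of $\vp$.
\end{lemma}

\begin{proof}
We show that no variable occurs in a boundary of $k[\wt Y]$. If a reduced monomial occurs in a boundary, then by \ref{n:gamma} the matching monomial occurs in a boundary of $k\langle Y\rangle$. As $R\langle Y\rangle$ is an acyclic closure, this excludes the variables $x_0(y)$. By \eqref{e:odd}, it also excludes $x^r$ for every even variable $x\in\wt Y$ and $0\leqslant r<p$.

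This has two consequences. First, for an even variable $x$ and elements $a,b$ of positive degree, $x^p$ does not occur in $\del(ab)=\del(a)b\pm a\del(b)$. Second, every boundary $c$ satisfies
\[
c\equiv\sum\lambda_{i,y}\,x_i'(y)\pmod{k[\wt Y]_+^2}
\]
for some $\lambda_{i,y}\in k$. Hence $\lambda_{i,y}$ is the coefficient of $x_{i-1}(y)^p$ in $\del c=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The inclusion \eqref{e:odd} holds trivially when $\vp$ is closed. In general it holds by Theorem~\ref{thmC}, which is proved independently in the next section. Construction~\ref{const} and Lemma~\ref{l:minimal} then give the required model, with $X=\wt Y$. The kernel of the surjection $k\wt Y\to kY$ is as described at the end of the proof of Theorem~\ref{thmA}.
\end{proof}

\section{Weakly-closed maps}\label{s:weak}

To prove Theorem~\ref{thmC} we enlarge $R\langle Y\rangle$ to a resolution of $k$. Three more classical facts are used.

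\begin{chunk}\label{c:GS}
If $S\langle Z\rangle$ is an acyclic closure of $S\to k$, then $\del(S\langle Z\rangle)\subseteq\m S\langle Z\rangle$. This is the theorem of Gulliksen \cite{Gu68} and Schoeller \cite{Sch}.
\end{chunk}

\begin{chunk}\label{c:dp}
In any dg algebra $R\langle W\rangle$, the divided powers of the variables extend to all elements $a$ of positive even degree; see \cite[Sections~1.7 and~1.8]{GL}. For $|b|=|a|$ and $r\in R$ one has
\[
(a+b)^{(q)}=\sum_{i+j=q}a^{(i)}b^{(j)}\,,\qquad(ra)^{(q)}=r^qa^{(q)}\,,\qquad\del a^{(q)}=\del(a)\,a^{(q-1)}\,.
\]
If $a$ is a product of two elements of odd degree, then $a^{(q)}=0$ for $q\geqslant2$. These operations commute with reducing the coefficients modulo an ideal, and with setting some variables and their positive divided powers equal to zero.
\end{chunk}

\begin{chunk}\label{c:der}
An $R$-linear derivation $\theta$ of $R\langle W\rangle$ of even degree, subject to $\theta(w^{(r)})=\theta(w)w^{(r-1)}$, can be prescribed arbitrarily on the variables. It commutes with $\del$ on $R\langle W_{<m}\rangle$ as soon as it does so on $W_{<m}$; see \cite[Section~6.2]{Av10}.
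\end{chunk}

The next lemma is Gulliksen's argument from \cite{Gu68}, run with the even variables only.

\begin{lemma}\label{l:gulliksen}
Let $C=R\langle W\rangle$ be a resolution of $k$. If no even variable occurs in $\del w$ for any $w\in W$, then $\del C$ lies in $J=\m C+(W_\odd)$.
\end{lemma}

\begin{proof}
Suppose not, and let $b$ be a boundary of least degree outside $J$. Its degree is positive, since $\del C_1=\m$. Let $y$ be a variable of largest degree among those involved in the image of $b$ in $C/J=k\langle W_\even\rangle$. Then
\[
b\equiv\sum_{r\geqslant0}b_r\,y^{(r)}\pmod J\,,
\]
where the $b_r$ involve only even variables $w\neq y$ with $|w|\leqslant|y|$, and $b_r\notin J$ for some $r\geqslant1$.

Using \ref{c:der}, we define a derivation $\theta$ of degree $-|y|$ that commutes with $\del$. Put $\theta(y)=1$, and $\theta(w)=0$ for the other variables with $|w|\leqslant|y|$. Continue by induction on $|w|$. If $|w|=|y|+1$, then $\theta(\del w)$ is the coefficient of $y$ in $\del w$, which lies in $\m$. If $|w|>|y|+1$, then $\theta(\del w)$ is a cycle of positive degree. In both cases it is a boundary, and we choose $\theta(w)$ with $\del\theta(w)=\theta(\del w)$.

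As $\theta$ has even degree and $J$ contains all elements of odd degree, $\theta(J)\subseteq J$. Thus $\theta(b)\equiv\sum_{r\geqslant1}b_r\,y^{(r-1)}$ is a boundary outside $J$ of smaller degree than $b$, a contradiction.
\end{proof}

In the proof below, the device of moving a cycle into the ideal generated by the variables of degree one also goes back to Gulliksen \cite{Gu71}; see \cite[Section~6.3]{Av10}. Avramov, Henriques and \c{S}ega \cite{AHS} make similar use of the vanishing of high divided powers for quasi-complete intersection maps.

\begin{proof}[Proof of Theorem~\ref{thmC}]
Set $A=R\langle Y\rangle$. If \eqref{e:odd} holds, then a monomial occurring in a boundary has an odd variable as a factor and is not itself a variable. It therefore lies in $A_+^2$, and $\vp$ is weakly-closed.

For the converse, let $S\langle Z\rangle$ be an acyclic closure of $S\to k$. We lift it to a dg algebra $C=A\langle Z\rangle$ with $S\otimes_AC=S\langle Z\rangle$. Once $A\langle Z_{\leqslant n}\rangle$ is defined, the projection
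\[
\pi\colon A\langle Z_{\leqslant n}\rangle\to S\langle Z_{\leqslant n}\rangle
\]
is a surjective quasi-isomorphism by \ref{c:base}, so the differentials of the variables in $Z_{n+1}$ lift to cycles. The resulting algebra $C=R\langle Y\cup Z\rangle$ resolves $k$. It suffices to verify the hypothesis of Lemma~\ref{l:gulliksen} for $C$, because $J\cap A=\m A+(Y_\odd)$.

The hypothesis holds for $w\in Y$, since $A$ is an acyclic closure. It remains to treat $w\in Z_{n+1}$ with $n$ positive and even. Set $D=A\langle Z_{\leqslant n}\rangle$ and $c=\del w\in D$. By \ref{c:GS} we have $\pi(c)\in\m S\langle Z_{\leqslant n}\rangle$, so no variable of $Z$ occurs in $c$.

Let $Z_1=\{z_1,\dots,z_e\}$. The $\del z_j$ generate $\m S$, so $\pi(c)=\sum_j\del(z_j)\pi(v_j)$ for some $v_j\in D_n$. The cycle $c'=c-\del(\sum_jz_jv_j)$ then has image
\[
\pi(c')=\sum_{j=1}^ez_j\,\del\pi(v_j)\,,
\]
which is a sum of $e$ products of two elements of odd degree. Fix a power $q>e$ of $p$. By \ref{c:dp}, $(c')^{(q)}$ is a cycle killed by $\pi$. Hence it is a boundary in $D$.

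Now let $\rho\colon D\to E=k\langle Y_{\geqslant n}\rangle$ be the quotient by the ideal generated by $\m$, the variables in $Y_{<n}\cup Z_{\leqslant n}$, and their positive divided powers. This is a dg ideal, as it contains $\m$ and $D_1,\dots,D_{n-1}$. Since $\rho(z_j)=0$, we have
\[
\rho(c')=\rho(c)=\sum_{y\in Y_n}a_y\,y\,,
\]
where $a_y\in k$ is the residue of the coefficient of $y$ in $c$. So $(\sum a_yy)^{(q)}$ is a boundary in $E$, and the coefficient of $y^{(q)}$ in it is $a_y^q$.

As $\rho$ maps $A$ onto $E$ and $\vp$ is weakly-closed, every boundary of $E$ lies in $E_+^2$. But $y^{(q)}$ occurs in no element of $E_+^2$, because $p$ divides $\binom qr$ for $0<r<q$. Hence every $a_y$ is zero, and no variable of $Y$ occurs in $c$.
\end{proof}

\section{Examples and closing remarks}

\begin{remark}\label{r:gap}
For $p=2$, the proof of Lemma~\ref{l:minimal} uses only that the differential of $R\langle Y\rangle$ is decomposable, so Section~\ref{s:weak} can be skipped. For odd $p$, decomposability alone does not guarantee that the lifts $\tilde z$ can be chosen decomposable. Take $p=3$ and consider
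\[
k\langle y,w,v\mid\del y=0,\ \del w=y^2,\ \del v=wy\rangle\,,\qquad|y|=2\,.
\]
This is a dg algebra because $y^3=0$, and its differential is decomposable. Yet the only cycle lifting $wy$ along $\gamma$ is $x_0(w)x_0(y)-x_1'(y)$, which has a linear term. The algebra is not a resolution, so it does not contradict Theorem~\ref{thmB}. It shows that the corresponding step in the proof of \cite[Theorem~3.6]{DP} has to use more about $R\langle Y\rangle$, as Theorem~\ref{thmC} does.
\end{remark}

\begin{remark}\label{r:example}
Suppose $S$ is a quotient of a regular local ring by a regular sequence. Then $Z=Z_1\cup Z_2$ by \cite{Tate}, so in the proof of Theorem~\ref{thmC} the hypothesis of Lemma~\ref{l:gulliksen} holds with no assumption on $\vp$. Thus every surjection onto $S$ is weakly-closed.

Such a map need not be closed. Consider
\[
R=k[s,t]/(s,t)^3\longrightarrow S=k[s,t]/(s^2,t^2)\,.
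\]
Here $Y_1=\{y_1,y_2\}$ with $\del y_1=s^2$ and $\del y_2=t^2$. The elements $sy_2$ and $ty_1$ are cycles, so $sy_2=\del a$ and $ty_1=\del b$ for some $a,b\in R\langle Y\rangle$. Then $y_1y_2-sa+tb$ is a cycle, hence a boundary, and it does not lie in $\m R\langle Y\rangle$.
\end{remark}

\begin{remark}
For closed $\vp$, the proof of Theorem~\ref{thmA} shows that every dg $R$-algebra map $R[X]\to R\langle Y\rangle$ is surjective. It also determines $k[X]$ as a dg algebra. The quadratic part of its differential vanishes for odd $p$, and consists of the squares $x_{i-1}(y)^2$ for $p=2$. So the computation of the homotopy Lie algebra of a closed map in \cite[Section~4]{DP} does not require the explicit model over $R$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Av84}
L.~L. Avramov, \emph{Local algebra and rational homotopy}, Algebraic homotopy and local algebra (Luminy, 1982), Ast\'erisque \textbf{113--114} (1984), 15--43.

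\bibitem{Av10}
L.~L. Avramov, \emph{Infinite free resolutions}, Six lectures on commutative algebra, Mod. Birkh\"auser Class., Birkh\"auser, Basel, 2010, pp.~1--118.

\bibitem{AHS}
L.~L. Avramov, I.~B. Henriques, and L.~M. \c{S}ega, \emph{Quasi-complete intersection homomorphisms}, Pure Appl. Math. Q. \textbf{9} (2013), 579--612.

\bibitem{BL}
M.~K. Brown and J.~Lyle, \emph{Derived complete intersections and polynomial growth of Betti numbers over dg-algebras}, preprint (2026), arXiv:2605.11105.

\bibitem{Cartan}
H.~Cartan, \emph{Alg\`ebres d'Eilenberg--MacLane et homotopie}, S\'eminaire Henri Cartan 1954/1955, Secr\'etariat Math\'ematique, Paris, 1956.

\bibitem{DP}
M.~DeBellevue and J.~Pollitz, \emph{A comparison of dg algebra resolutions with prime residual characteristic}, arXiv:2108.12512.

\bibitem{Gu68}
T.~H. Gulliksen, \emph{A proof of the existence of minimal $R$-algebra resolutions}, Acta Math. \textbf{120} (1968), 53--58.

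\bibitem{Gu71}
T.~H. Gulliksen, \emph{A homological characterization of local complete intersections}, Compositio Math. \textbf{23} (1971), 251--255.

\bibitem{GL}
T.~H. Gulliksen and G.~Levin, \emph{Homology of local rings}, Queen's Papers in Pure and Applied Mathematics, No.~20, Queen's University, Kingston, Ont., 1969.

\bibitem{Sch}
C.~Schoeller, \emph{Homologie des anneaux locaux noeth\'eriens}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{265} (1967), A768--A771.

\bibitem{Tate}
J.~Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. \textbf{1} (1957), 14--27.

\end{thebibliography}

\end{document}
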